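\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fY}{\overleftarrow{Y}}
\newcommand{\fZ}{\overleftarrow{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Generalized Degrees of Freedom Region of the $K$-User Interference Channel with Noisy Shared Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This report determines the generalized degrees of freedom (GDoF) region of the Gaussian interference channel with any number of users when noisy versions of the channel outputs are overheard by all transmitters. The link strengths are arbitrary, provided that no receiver hears an interferer more strongly than its own transmitter. The feedback links may have a common quality, or unequal qualities in an explicit polyhedron. The region is given by a linear program and holds for all algebraically independent gains. The converse applies to every set of strengths and every pattern of feedback links. In the coding scheme, each symbol is announced at low power before it is sent, which allows feedback to align interfering signals that arrive at different powers. It is also shown that sharing the feedback matters in large networks: on a chain of $K$ weakly interfering users, shared feedback yields a total gain proportional to $K$, whereas the total gain of local feedback stays bounded.
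\end{abstract}

\section{Notation}

Logarithms are in base $2$. For real $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The set of users is $\mathcal K=\{1,\dots,K\}$, with $K\geqslant2$. A signal written without its time index $n$ is the whole sequence, and $\fl{\cdot}$ acts on each component. The tuple of all messages is $W$, and $W_{-i}$ is that tuple without $W_i$.

\section{Problem Formulation}

Let $\rho>1$. At channel use $n$, receiver $j$ of the real Gaussian interference channel observes
\begin{equation}
Y_{j,n}=\sum_{i\in\mathcal K}h_{ji}\,\rho^{\alpha_{ji}}X_{i,n}+Z_{j,n}.
\end{equation}
The \emph{strengths} $\alpha_{ji}\geqslant0$ and the \emph{gains} $h_{ji}\in\mathbb R$ are fixed and known to all terminals. Let $m_j=\max_i\alpha_{ji}$, and assume that $m_j>0$. The gains are \emph{generic} if those with $\alpha_{ji}>0$ are algebraically independent over $\mathbb Q$. Lebesgue-almost all gains are generic.

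A \emph{feedback pattern} is a set $\mathcal F\subseteq\mathcal K^2$ together with numbers $\beta_{kj}\in[0,m_j]$. For each $(k,j)\in\mathcal F$, transmitter $k$ observes
\begin{equation}
\fY_{kj,n}=\rho^{\beta_{kj}-m_j}\,Y_{j,n}+\fZ_{kj,n}.
\end{equation}
All noises are independent and standard Gaussian. Feedback is \emph{local} if $\mathcal F=\{(j,j):j\in\mathcal K\}$. It is \emph{shared} if $\mathcal F=\mathcal K^2$ and $\beta_{kj}=\beta_j$ does not depend on $k$. In the two-user linear deterministic model of Quintero, Perlaza and Gorce \cite{QPG}, the counterparts of $\alpha_{ji}$ and $\beta_{jj}$ are the numbers of forward and feedback bit-pipes.

The messages $W_i$ are independent and uniform over $\lceil2^{NR_i}\rceil$ values. The input $X_{i,n}$ is a function of $W_i$ and of the feedback observed by transmitter $i$ before time $n$, with $\sum_{n=1}^N\mathbb E[X_{i,n}^2]\leqslant N$. Receiver $j$ estimates $W_j$ from $Y_j$. The capacity region $\mathcal C(\rho)$ is the closure of the set of rate tuples for which the average error probability can be made to vanish as $N\to\infty$.

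\begin{definition}[GDoF region]
A tuple $\bs d$ is \emph{attainable} if there are $\bs R(\rho)\in\mathcal C(\rho)$ with $\bs R(\rho)/\log\rho\to\bs d$ as $\rho\to\infty$. It is a \emph{limit point} if this holds along some sequence $\rho\to\infty$. When the two sets of tuples coincide, they form the GDoF region.
\end{definition}

Feedback enters the result only through the numbers
\begin{equation}\label{eq:v}
v_i=\max_{(k,j)\in\mathcal F,\ k\neq i}\ (\beta_{kj}-m_j+\alpha_{ji})^+,
\qquad a_{ji}=\alpha_{ji}-v_i,
\end{equation}
where an empty maximum is zero. Measure amplitudes by their exponents in base $\rho$. The top $v_i$ levels of $X_i$ are above the noise in some feedback link of another transmitter, and are called \emph{exposed}. The lower levels are called \emph{hidden}. At receiver $j$, the boundary between the two lies at height $a_{ji}$ above the noise.

The following conditions are used for achievability.
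\begin{itemize}
\item[(A1)] There is a permutation $\sigma$ of $\mathcal K$ with $\alpha_{j\sigma(j)}=m_j$ for all $j$.
\item[(A2)] For each $k$, there is an injection $\pi_k:\{i\neq k:v_i>0\}\to\mathcal K$ such that $j=\pi_k(i)$ satisfies $(k,j)\in\mathcal F$ and $\beta_{kj}-m_j+\alpha_{ji}=v_i$.
\end{itemize}
Condition (A1) lets the transmitters jointly zero-force without loss of GDoF. Condition (A2) lets each transmitter recover the exposed levels of all the others.

\section{Main Results}

A \emph{profile} is a measurable function $f_i:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$. The value $f_i(x)$ is the density of information that transmitter $i$ places at depth $x$ within its hidden levels. Given profiles $f_1,\dots,f_K$, let
\begin{equation}
F_i(x)=\int_{-\infty}^x f_i(u)\,du,\qquad \nu_j(y)=\max_{i\neq j}f_i(a_{ji}-y).
\end{equation}
Denote by $\D$ the set of $\bs d\in\mathbb R_+^K$ for which there are profiles $f_i$ and numbers $c_i\in[0,v_i]$ such that, for every $j$,
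\begin{subequations}\label{eq:D}
\begin{align}
d_j&\leqslant c_j+F_j(a_{jj}-\tau)+\int_0^\tau\big(1-\nu_j(y)\big)\,dy &&\text{for all }\tau\geqslant0,\label{eq:D1}\\
d_j&\leqslant m_j-\int_0^{m_j}\nu_j(y)\,dy,\label{eq:D2}\\
d_j+c_i&\leqslant m_j+a_{ji}^--\int_0^{a_{ji}^+}\nu_j(y)\,dy&&\text{for all }i\neq j.\label{eq:D3}
\end{align}
\end{subequations}
Here $c_i$ is the rate of fresh information on the exposed levels of transmitter $i$.

\begin{theorem}\label{th:main}
Let the gains be generic.
\begin{itemize}
\item[(a)] For all strengths and every feedback pattern, every limit point belongs to $\D$.
\item[(b)] If (A1) and (A2) hold, or if $v_1=\dots=v_K=0$, every point of $\D$ is attainable. The GDoF region is then $\D$.
\end{itemize}
\end{theorem}

Part (b) is proved in Appendix~\ref{app:ach} and part (a) in Appendix~\ref{app:conv}. Taking $\sigma$ and all $\pi_k$ to be identity maps gives the principal case.

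\begin{corollary}\label{cor:shared}
Let the gains be generic and the feedback shared. Suppose that, for all $i$ and $j$,
\[
\alpha_{ji}\leqslant\alpha_{jj}\qquad\text{and}\qquad\beta_j-\beta_i\leqslant\alpha_{jj}-\alpha_{ji}.
\]
Then the GDoF region is $\D$ with $v_i=\beta_i$. When the $\beta_j$ are equal, the second condition follows from the first.
\end{corollary}

If all $\alpha_{ji}$ and $v_i$ are multiples of $1/L$, each profile may be replaced by its averages over the cells of length $1/L$. At grid points, this preserves $F_i$ and does not increase the integrals of $\nu_j$. Between grid points, \eqref{eq:D1} becomes affine in $\tau$. Thus $\D$ is then a polytope given by a finite linear program.

For two users, sharper results are known. The linear deterministic capacity region with noisy local feedback is found in \cite{QPG}. Gaussian regions within a constant gap are given in \cite{ST} for perfect feedback, in \cite{Sahai} for other patterns of perfect feedback links, and in \cite{Le,QPEG} for noisy feedback. For more users, the closest results treat symmetric networks with perfect \cite{MTP,TMP} or rate-limited \cite{AAW} feedback, or links of equal strength \cite{CJ2}. Theorem~\ref{th:main} allows any number of users, unequal strengths and noisy feedback at the same time. Its case without feedback extends, for generic gains, the results for equal strengths \cite{CJ,Motahari}, for symmetric strengths \cite{JV}, and for the regime in which interference can be treated as noise \cite{Geng}.

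\subsection*{Comments on the Achievability Scheme}

As in \cite{QPG,ST}, part of each message reaches the other transmitters through feedback and is then used cooperatively. Under (A1) and (A2), the transmitters can add to each output, separately, any function of the past exposed symbols. The hidden signals are aligned height by height, which accounts for the maximum in $\nu_j$.

The main difficulty is \eqref{eq:D3}. It charges receiver $j$ for one exposed signal at a time, although $K-1$ such signals may arrive at disjoint heights. It also makes no additional charge for the hidden interference above that signal. Hence signals at different heights must be aligned.

To see how this can happen, suppose that a receiver sees a hidden stream $b$ on an upper level and an exposed stream $a$ on a lower level. Let the sender of $b$ announce each symbol one channel use early on the lower level. The two levels then carry $b_{n-1}$ and $a_n+b_n$. All transmitters know $a_{n-1}$ at time $n$, so they can add it to the upper level. Both levels now carry the single stream $a+b$, and one dimension has been freed. In general, one system of announcements must serve all receivers, each with its own set of interfered heights. Lemma~\ref{lem:abs} constructs such a system.

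The code is designed on a linear deterministic model \cite{ADT}. It is carried to the Gaussian channel by the monomial constellations of \cite{CJ,Motahari}, whose coefficients are handled as formal arrays as in \cite{SA}. Algebraic conditions on the gains replace Diophantine ones in \cite{SB} as well. Geometrically growing modes are familiar from linear feedback codes \cite{Kramer}, and the matrix $\bs G$ below is a superregular Toeplitz matrix in the sense of \cite{GRS}.

\subsection*{Comments on the Converse Region}

A genie reveals all exposed levels, after which the messages remain almost independent. This is a dependence balance argument \cite{HW}. The profile $f_i$ is obtained by differentiating the conditional entropy of the quantized codeword with respect to its resolution. Between any two resolutions, a sum of independent signals has at least about as much entropy as each summand, a principle used in the study of self-similar measures \cite{Hochman,Varju}. This produces $\nu_j$. The exposed signals are not independent, and they are bounded separately to obtain \eqref{eq:D3}.

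\subsection*{Discussion}

The gains are generic in all the examples.

\subsubsection*{Example 1: no user gains more than its exposed levels}

Without feedback, $c_j=0$ and $a_{ji}=\alpha_{ji}$, and \eqref{eq:D1} at $\tau=m_j$ implies \eqref{eq:D2} and \eqref{eq:D3}. Now let $\bs d$ be a limit point for any strengths and any feedback pattern, with profiles $f_i$. By \eqref{eq:D1}, the tuple $((d_j-c_j)^+)_j$ satisfies the conditions without feedback for the profiles $x\mapsto f_i(x-v_i)$. Therefore $((d_j-v_j)^+)_j$ is attainable without feedback.

\subsubsection*{Example 2: with the best shared feedback, only pairs of users matter}

Let $\alpha_{ji}\leqslant\min(\alpha_{ii},\alpha_{jj})$ and $\beta_j=\alpha_{jj}$. Then Corollary~\ref{cor:shared} applies and all $a_{ji}\leqslant0$. The profiles disappear from \eqref{eq:D}, and it is best to take $c_j=d_j$. The region is
\[
0\leqslant d_j\leqslant\alpha_{jj},\qquad d_i+d_j\leqslant\alpha_{ii}+\alpha_{jj}-\max(\alpha_{ij},\alpha_{ji})\quad(i\neq j).
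\]

\subsubsection*{Example 3: noisy shared feedback can be far better than any local feedback}

Consider the chain with $\alpha_{jj}=1$, $\alpha_{ji}=\alpha\in(0,\frac12]$ for $|i-j|=1$, and $h_{ji}=\alpha_{ji}=0$ otherwise. Without feedback, inputs of amplitude $\rho^{-\alpha}$ give every user $1-\alpha$. With shared feedback and $\beta_j=\alpha/2$, the choice $c_j=\alpha/2$ and $f_j=\mathbf 1_{(\alpha/2,\infty)}$ gives every user $1-\alpha/2$. The following bound is proved at the end of Appendix~\ref{app:conv}.

\begin{proposition}\label{prop:chain}
On this chain, with local feedback of any quality, every limit point satisfies $\sum_jd_j\leqslant K(1-\alpha)+\alpha$.
\end{proposition}

The bound also holds without feedback. Thus local feedback adds at most $\alpha$ to the sum GDoF, while shared feedback adds at least $(K/2-1)\alpha$.

This example also shows that (A2) cannot be removed. For local feedback with $\beta_{jj}=1$, the choice $c_j=\alpha/2$ and $f_j=\mathbf 1_{(0,\infty)}$ puts the point $d_j=1-\alpha/2$ in $\D$. By Proposition~\ref{prop:chain}, that point is not attainable for $K\geqslant3$.

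\section{Conclusions}

The GDoF region of the $K$-user interference channel with noisy feedback has been determined under (A1) and (A2). It is described by one exposed rate and one hidden profile per user. The result concerns the leading term of the capacity region and requires generic gains. For general networks that violate (A1) or (A2), in particular for local feedback with three or more users, Theorem~\ref{th:main} gives only an outer bound, and the region is not determined here.

\appendix

\section{Proof of Achievability}\label{app:ach}

Fix $\bs d\in\D$ with its $f_i$ and $c_i$, and fix $0<\varepsilon<1/4$. Choose an integer $D$ and a prime $p$ so large that
\begin{equation}\label{eq:Omega}
D^{K^2}\log p\geqslant(1-\varepsilon)\log\Omega,\qquad\text{where }\Omega=\big(2(K+1)p\big)^{(D+1)^{K^2}}.
\end{equation}
Next choose a large integer $M$ and a small $\eta>0$ with $4\eta K^2D\leqslant\varepsilon$. By Dirichlet's theorem, there are arbitrarily large integers $L_0$ such that all $L_0\alpha_{ji}$ and $L_0v_i$ are within $\eta/M$ of integers. Take one, and put $L=ML_0$. None of these parameters depends on $\rho$.

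\medskip\noindent\textbf{Rounding to Integer Levels.}
Let $n_{ji}$ and $w_i$ be the multiples of $M$ nearest to $L\alpha_{ji}$ and $Lv_i$. The rounding errors are at most $\eta$. Put
\[
n_j=\max_in_{ji},\qquad q=\max_jn_j,\qquad A_{ji}=n_{ji}-w_i,\qquad r_i=\min(w_i,\fl{Lc_i}).
\]
Note that $w_i\leqslant q$, by \eqref{eq:v}. Transmitter $i$ has the integer \emph{levels} $w_i-q<\ell\leqslant w_i$, of which those with $\ell\geqslant1$ are exposed. Receiver $j$ has the \emph{heights} $1,\dots,n_j$, and level $\ell$ of transmitter $i$ arrives at height $\ell+A_{ji}$.

Divide the hidden levels into blocks of $M$, numbered $u=0,1,\dots$ from the top. Let $\mathcal S_i$ contain the highest $\fl{M\bar f_i(u)}$ levels of block $u$, where $\bar f_i(u)$ is the average of $f_i$ over $[u/L_0,(u+1)/L_0]$. The desired and the interfering hidden heights at receiver $j$ are
\[
\mathcal B_j=(\mathcal S_j+A_{jj})\cap[1,n_j],\qquad
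\mathcal J_j=\bigcup_{i\neq j}(\mathcal S_i+A_{ji})\cap[1,n_j].
\]
Since $M$ divides every $A_{ji}$, blocks arrive on blocks, and within a block the sets in the union are nested. Also $|A_{ji}/L-a_{ji}|\leqslant2\eta/L$. The density of $\mathcal J_j$ in a block therefore exceeds the average of $\nu_j$ over the corresponding cell by at most $2\eta$. It follows that, for $0\leqslant t\leqslant n_j$,
\[
|\mathcal J_j\cap[1,t]|\leqslant L\int_0^{t/L}\nu_j(y)\,dy+L\zeta,\qquad
|\mathcal B_j\cap(t,n_j]|\geqslant LF_j(a_{jj}-t/L)-L\zeta,
\]
where $\zeta=O(\eta+1/M+1/L_0)$, with a constant that depends only on the strengths. Take $M$, $1/\eta$ and $L_0$ large enough. Then \eqref{eq:D} shows that $s_j=\fl{L(d_j-\varepsilon)^+}$ satisfies
\begin{subequations}
\begin{align}
s_j&\leqslant r_j+|\mathcal B_j\cap(t,n_j]|+t-|\mathcal J_j\cap[1,t]|&&(t=0,\dots,n_j),\label{eq:I1}\\
s_j&\leqslant n_j-|\mathcal J_j|,\label{eq:I2}\\
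s_j+r_i&\leqslant n_j+A_{ji}^--|\mathcal J_j\cap[1,A_{ji}^+]|&&(i\neq j).\label{eq:I3}
\end{align}
\end{subequations}
If $s_j=0$, these hold automatically, because $r_i\leqslant w_i\leqslant n_j-A_{ji}$.

\medskip\noindent\textbf{Alignment across Heights.}
Let $\KK=\mathbb F_p(z)$, where $z$ represents a delay of one channel use. Give $\KK$ the ultrametric absolute value $|g|=2^{-\mathrm{ord}(g)}$, where $\mathrm{ord}$ is the order of vanishing at $z=0$. An element with $|g|<1$ is a power series without constant term, that is, a strictly causal filter. Vectors carry the maximum norm.

On vectors indexed by levels or by heights, let $\bs S$ be the downward shift: $(\bs Sx)(y)=x(y+1)$, with zero in the top position. Let $\bs e_b$ be the unit vector at position $b$. For an integer $B\geqslant2$, define
\[
\omega_\kappa=z^{-B^{q+1-\kappa}}\quad(1\leqslant\kappa\leqslant q),\qquad
\bs\Theta=\prod_{\kappa=1}^q(\bs I-\omega_\kappa\bs S)^{-1}.
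\]
Thus $\bs\Theta\bs e_b$ is a symbol at position $b$ together with earlier announcements at lower positions. Note that $|\omega_1|>\dots>|\omega_q|>1$ and $|\omega_{\kappa+1}|=|\omega_\kappa|^{1/B}$.

\begin{lemma}\label{lem:abs}
Let $B$ be large enough in terms of $q$. Let $A\geqslant0$, $r\geqslant1$ and $n\leqslant q$ be integers, and let $\mathcal T\subseteq\{A+1,\dots,n\}$ have at least $r$ elements. Suppose that $x\in\KK^n$ satisfies
\[
x(y)=\sum_{\kappa=1}^r\gamma_\kappa\,\omega_\kappa^{A-y}\quad(y\leqslant A+r),\qquad x(y)=0\quad(y>A+r),
\]
for some $\gamma_\kappa\in\KK$, and that $|x(y)|\leqslant1$ for $A<y\leqslant A+r$. Then there is $x'\in\mathrm{span}\{\bs\Theta\bs e_b:b\in\mathcal T\}$ with $\|x'-x\|<1$.
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity bounded in magnitude by $C(q)/B$. A product of powers of $|\omega_{\kappa+1}|,\dots,|\omega_q|$, with exponents bounded in terms of $q$, equals $|\omega_\kappa|^{o(1)}$. Define $u_\kappa\in\KK^n$ by $u_\kappa(y)=\omega_\kappa^{A-y}$.

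The first step bounds the coefficients. For $\kappa\leqslant r$, the polynomial
\[
\omega_\kappa t\prod_{l\leqslant r,\ l\neq\kappa}\frac{1-\omega_lt}{1-\omega_l/\omega_\kappa}=\sum_{b=1}^r\chi_bt^b
\]
equals $1$ at $t=1/\omega_\kappa$ and vanishes at the other $1/\omega_l$ with $l\leqslant r$. Hence $\gamma_\kappa=\sum_b\chi_b\,x(A+b)$. The coefficients of the factor indexed by $l$ have absolute value at most $|\omega_\kappa|$ if $l<\kappa$, and at most $|\omega_l|$ if $l>\kappa$. Therefore
\begin{equation}\label{eq:gamma}
|\gamma_\kappa|\leqslant|\omega_\kappa|^{\kappa+o(1)}.
\end{equation}
For $y>A+r$, this gives $|\gamma_\kappa u_\kappa(y)|\leqslant|\omega_\kappa|^{-1+o(1)}<1$. Thus $\|x-\sum_{\kappa\leqslant r}\gamma_\kappa u_\kappa\|<1$, and it suffices to approximate each $\gamma_\kappa u_\kappa$.

For this purpose, consider the partial fraction expansion
\[
\prod_{l=1}^q\frac1{1-\omega_lt}=\sum_{l=1}^q\frac{C_l}{1-\omega_lt},\qquad
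C_l=\prod_{k\neq l}\frac1{1-\omega_k/\omega_l},\qquad
|C_l|=\prod_{k<l}\frac{|\omega_l|}{|\omega_k|}.
\]
Expanding at $t=0$ shows that $\sum_lC_l\omega_l^b$ is the coefficient of $t^b$ on the left for $b\geqslant0$. Expanding at $t=\infty$ shows that this sum vanishes for $-q<b<0$. Since $n\leqslant q$, it follows that
\[
\bs\Theta\bs e_{A+b}=\sum_{l=1}^qC_l\,\omega_l^b\,u_l\qquad(1\leqslant b\leqslant n-A).
\]
Choose $b_1>\dots>b_r\geqslant1$ with all $A+b_k\in\mathcal T$, and form the $q\times r$ matrix $(C_l\omega_l^{b_k})_{l,k}$. By the rearrangement inequality, the diagonal term of its minor on the rows $l_1<\dots<l_r$ is strictly larger than every other term. That minor therefore has absolute value $\prod_k|C_{l_k}||\omega_{l_k}|^{b_k}$.

In particular, the first $r$ rows are independent. For each $\kappa\leqslant r$, the span in the statement thus contains a vector
\[
u_\kappa+\sum_{l>r}\xi_{\kappa l}u_l.
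\]
By Cramer's rule, $\pm\xi_{\kappa l}$ is the minor on the rows $\{1,\dots,r,l\}\setminus\{\kappa\}$ divided by the minor on $\{1,\dots,r\}$. The factors from the rows before $\kappa$ cancel, so that
\[
|\xi_{\kappa l}|=\frac{|C_l|}{|C_\kappa|}\,|\omega_\kappa|^{-b_\kappa+o(1)},\qquad
\frac{|C_l|}{|C_\kappa|}=\frac{|\omega_l|^{l-1}}{|\omega_\kappa|^{\kappa-1}\prod_{\kappa\leqslant k<l}|\omega_k|}=|\omega_\kappa|^{-\kappa+o(1)}.
\]
Moreover, $\|u_l\|=|\omega_\kappa|^{o(1)}$ for $l>\kappa$. With \eqref{eq:gamma}, this yields $\|\gamma_\kappa\xi_{\kappa l}u_l\|\leqslant|\omega_\kappa|^{-b_\kappa+o(1)}<1$. The ultrametric inequality completes the proof.
\end{proof}

Fix such a $B$ from now on.

\medskip\noindent\textbf{Codebook Generation.}
Let $\bs H_{ji}$ map the levels of transmitter $i$ to the heights of receiver $j$ by $(\bs H_{ji}x)(y)=x(y-A_{ji})$, where $x(\ell)=0$ for $\ell>w_i$. Then $\bs H_{ji}\bs S=\bs S\bs H_{ji}$. Define also
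\[
\bs G=\sum_{t\geqslant0}z^{t^2}\bs S^t.
\]
Since $\bs S$ is nilpotent, both $\bs G$ and $\bs G^{-1}$ have entries in $\mathbb F_p[z]$.

For a vector $x$ at transmitter $i$, write $x^\sharp=(x(1),\dots,x(r_i))$. Let $\mathcal P_i$ be the space of vectors of the form
\[
x(\ell)=\sum_{\kappa\leqslant r_i}\gamma_\kappa\omega_\kappa^{-\ell}\quad(\ell\leqslant r_i),\qquad x(\ell)=0\quad(\ell>r_i).
\]
By the Vandermonde determinant, $x\mapsto x^\sharp$ maps $\mathcal P_i$ bijectively onto $\KK^{r_i}$. The vectors $\bs\Theta\bs e_\ell$ with $\ell\in\mathcal S_i$ vanish on the exposed levels. Put
\[
\mathcal V_i=\mathcal P_i\oplus\mathrm{span}\{\bs\Theta\bs e_\ell:\ell\in\mathcal S_i\}.
\]

At receiver $j$, let $\mathcal R_j$ consist of the $s_j$ lowest heights outside $\mathcal J_j$, which exist by \eqref{eq:I2}. Let $\mathcal T_j\supseteq\mathcal J_j$ be the set of the remaining heights. Let $\bs\Pi_j$ apply $\bs\Theta^{-1}$ and keep the coordinates in $\mathcal R_j$. This map is surjective, and its kernel is spanned by the $\bs\Theta\bs e_b$ with $b\in\mathcal T_j$.

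\begin{lemma}\label{lem:code}
There are $n_j\times r_i$ matrices $\bs\Gamma_{ji}$ with strictly causal entries, and subspaces $\mathcal U_j\subseteq\mathcal V_j$ of dimension $s_j$, such that
\begin{itemize}
\item[(i)] $\bs\Pi_j(\bs H_{ji}x+\bs\Gamma_{ji}x^\sharp)=0$ for all $i\neq j$ and $x\in\mathcal V_i$;
\item[(ii)] $x\mapsto\bs\Pi_j(\bs G\bs H_{jj}x+\bs\Gamma_{jj}x^\sharp)$ is injective on $\mathcal U_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x=\bs\Theta\bs e_\ell$ with $\ell\in\mathcal S_i$, the vector $\bs H_{ji}x$ is zero or equals $\bs\Theta\bs e_b$ with $b\in\mathcal J_j$. So only $\mathcal P_i$ needs attention.

Put $A=A_{ji}^+$ and $r=r_i-A_{ji}^-$. If $r\leqslant0$, then $\bs H_{ji}$ vanishes on $\mathcal P_i$, and $\bs\Gamma_{ji}=0$ works. Let $r\geqslant1$. Then $\mathcal T_j$ has at least $r$ elements above $A$. Indeed, if $\mathcal R_j$ has an element above $A$, then $\mathcal T_j$ and $\mathcal J_j$ agree on $[1,A]$, and the claim is \eqref{eq:I3}. Otherwise, $\mathcal T_j$ contains all the $n_j-A\geqslant r$ heights above $A$.

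Let $x\in\mathcal P_i$ be such that $x^\sharp$ is a unit vector. If $A_{ji}\geqslant0$, then $\bs H_{ji}x$ satisfies the hypotheses of Lemma~\ref{lem:abs} by the definition of $\mathcal P_i$. If $A_{ji}<0$, then $A=0$, and $\bs H_{ji}x$ is supported on $1,\dots,r$ with entries taken from $x^\sharp$. It has the required form by the Vandermonde determinant. In both cases, Lemma~\ref{lem:abs} gives $x'\in\ker\bs\Pi_j$ with $\|x'-\bs H_{ji}x\|<1$. Take $x'-\bs H_{ji}x$ as the corresponding column of $\bs\Gamma_{ji}$.

(ii) Put $s=(s_j-r_j)^+$. Let $y_1<\dots<y_s$ be the lowest elements of $\mathcal R_j$, and let $b_1<\dots<b_s$ be the highest elements of $\mathcal B_j$. The latter exist by \eqref{eq:I1} at $t=0$. Then $y_k\leqslant b_k$ for all $k$. Otherwise, \eqref{eq:I1} at $t=b_k$ would give $s\leqslant(s-k)+(k-1)$.

Since $\bs G$ commutes with $\bs\Theta$, the map in (ii) sends $\bs\Theta\bs e_{b_k-A_{jj}}$ to column $b_k$ of $\bs G$, restricted to $\mathcal R_j$. In the minor of $\bs G$ on the rows $y_k$ and the columns $b_k$, the diagonal term is $z^{\sum_k(b_k-y_k)^2}$. Every other nonzero term has a larger exponent, by the rearrangement inequality. These $s$ images are therefore independent.

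Let $\mathcal U_j$ be spanned by these $s$ vectors and by $s_j-s\leqslant r_j$ vectors $x\in\mathcal P_j$ whose $x^\sharp$ are distinct unit vectors. Choose a matrix $\bs\Gamma$ such that, for the latter, the vectors $\bs\Pi_j\bs\Gamma x^\sharp$ complete the first $s$ images to a basis. With $\bs\Gamma_{jj}=t\bs\Gamma$, the determinant of the map in (ii) is a polynomial in $t$ whose coefficient of $t^{s_j-s}$ is nonzero. Take for $t$ a power of $z$ that is not a root and is high enough to make $t\bs\Gamma$ strictly causal.
\end{proof}

Multiply a basis of $\mathcal U_i$ by a common denominator, so that its vectors $x$ and all the $\bs\Gamma_{ji}x^\sharp$ have polynomial entries. A \emph{codeword} of user $i$ is a combination of this basis whose $s_i$ coefficients are polynomials of degree less than $T$.

Many codewords are sent in parallel. Let $\lambda=\rho^{1/L}$ and $J=\fl{(1-3\varepsilon)\log\lambda/\log\Omega}$. A \emph{position} is a pair $(t,\mu)$, with $1\leqslant t\leqslant J$ and $\mu\in\{0,\dots,D\}^{K\times K}$. The message of user $i$ consists of one codeword $x_i[t,\mu]$ for each position with $\mu\in\{0,\dots,D-1\}^{K\times K}$. For every other integer matrix $\mu$, set $x_i[t,\mu]=0$. Let $\mathbf 1_{ji}$ be the matrix whose only nonzero entry is a $1$ at $(j,i)$. For each position, define
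\[
\hat x_i[t,\mu]=\bs G^{-\mathrm{tr}\,\mu}x_i[t,\mu],\qquad
\hat u_j[t,\mu]=\bs G^{-\mathrm{tr}\,\mu}\sum_i\bs\Gamma_{ji}\,x_i[t,\mu-\mathbf 1_{ji}]^\sharp,
\]
\begin{equation}\label{eq:yhat}
\hat y_j[t,\mu]=\sum_i\bs H_{ji}\,\hat x_i[t,\mu-\mathbf 1_{ji}]+\hat u_j[t,\mu].
\end{equation}
All entries are polynomials of degree less than $T+T_0$, with $T_0$ independent of $T$ and $\rho$. The coefficient of $z^n$ is the value at time $n$. Two properties are needed.

First, $\hat u_j$ at time $n$ is a function of the exposed levels of the $\hat x_i$ before time $n$. This holds because the $\bs\Gamma_{ji}$ are strictly causal, while the powers of $\bs G$ are causal and move symbols only downward.

Second, $\hat y_j$ determines the message of user $j$. Subtracting $\mathbf 1_{ji}$ lowers the trace by one if $i=j$ and preserves it otherwise. Hence, by Lemma~\ref{lem:code}(i),
\[
\bs\Pi_j\bs G^{\mathrm{tr}\,\mu}\hat y_j[t,\mu]=\bs\Pi_j(\bs G\bs H_{jj}x+\bs\Gamma_{jj}x^\sharp),\qquad x=x_j[t,\mu-\mathbf 1_{jj}].
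\]
By Lemma~\ref{lem:code}(ii), this determines $x$.

\medskip\noindent\textbf{Modulation.}
It remains to realize \eqref{eq:yhat} on the Gaussian channel. From here on, asymptotic notation refers to $\rho\to\infty$. For $\alpha_{ji}>0$, put $g_{ji}=h_{ji}\lambda^{L\alpha_{ji}-n_{ji}}$. For $\alpha_{ji}=0$, let $g_{ji}$ be constants that form an algebraically independent family together with the gains of the other links. Write $g^\mu=\prod_{j,i}g_{ji}^{\mu_{ji}}$. An \emph{array} assigns an integer in $[0,(K+1)p)$ to each position.

\begin{lemma}\label{lem:mod}
For large $\rho$, there are real $\varphi_1,\dots,\varphi_J$ such that the numbers $\langle u\rangle=\sum_{t,\mu}\varphi_t\,g^\mu u[t,\mu]$ satisfy $|\langle u\rangle|\leqslant\lambda^{1-\varepsilon}$ and $|\langle u\rangle-\langle u'\rangle|\geqslant\lambda^{\varepsilon}$ for all arrays $u\neq u'$.
\end{lemma}

\begin{proof}
For fixed $t$, a difference of arrays gives one of at most $\Omega$ integer polynomials $P$ in $g$. Group the monomials of a nonzero $P$ by their powers of $\lambda$. The exponents have magnitude at most $\eta K^2D\leqslant\varepsilon/4$, and each group has a nonzero coefficient, by algebraic independence. Hence there are constants $c,C>0$ such that $c\lambda^{-\varepsilon/4}\leqslant|P(g)|\leqslant C\lambda^{\varepsilon/4}$ for all these nonzero $P$ and all large $\rho$.

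Draw the $\varphi_t$ independently and uniformly from $[0,1]$. A given nonzero difference of arrays has a value of magnitude less than $\delta=\frac14c\lambda^{-\varepsilon/4}\Omega^{-J}$ with probability at most $\frac12\Omega^{-J}$. There are at most $\Omega^J$ differences, so some choice separates all arrays by $\delta$. Multiply these $\varphi_t$ by $\lambda^\varepsilon/\delta$. Since $\Omega^J\leqslant\lambda^{1-3\varepsilon}$, all values are then $O(J\lambda^{1-3\varepsilon/2})$, and $J=O(\log\lambda)$.
\end{proof}

Consequently, for large $\rho$, any arrays $u_1,u_2,\dots$, finite in number, can be recovered from
\begin{equation}\label{eq:succ}
\sum_{y\geqslant1}\lambda^{y-1}\langle u_y\rangle+O(\lambda^{\varepsilon/2})
\end{equation}
by nearest-point decoding and subtraction, starting from the top.

\medskip\noindent\textbf{Encoding.}
Represent $\mathbb F_p$ by $0,\dots,p-1$. At a fixed time, level $\ell$ of $\hat x_i$ is then an array $\hat x_i(\ell)$, and height $y$ of $\hat u_j$ is an array $\hat u_j(y)$. Put
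\[
\Xi_i=\sum_\ell\lambda^{\ell-w_i-1}\langle\hat x_i(\ell)\rangle,\qquad
\Upsilon_j=\sum_{y=1}^{n_j}\lambda^{y-1}\langle\hat u_j(y)\rangle.
\]
Transmitter $i$ sends $X_i=\Xi_i+\Delta_i$, where $\bs\Delta$ solves
\[
\sum_ih_{ji}\rho^{\alpha_{ji}-m_j}\Delta_i=\rho^{-m_j}\Upsilon_j\qquad(j\in\mathcal K).
\]
If all $v_i=0$, then all $\Upsilon_j=0$. In that case take $\bs\Delta=0$ and ignore the feedback.

Otherwise, the matrix of this system converges to the matrix with entry $h_{ji}$ where $\alpha_{ji}=m_j$ and zero elsewhere. By (A1), its determinant is a nonzero integer polynomial in algebraically independent gains, so it does not vanish. Thus $\Delta_i=O(\lambda^{\eta-\varepsilon})$. Also $\Xi_i=O(\lambda^{-\varepsilon})$. Each transmitter computes $\bs\Delta$ from its own estimates of the past exposed symbols. For large $\rho$, $|X_i|\leqslant1$ whether or not these estimates are correct.

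\medskip\noindent\textbf{Decoding.}
Suppose that all noise samples in the $T+T_0$ channel uses have magnitude at most $\lambda^{\varepsilon/4}$. Assume inductively that every transmitter knows all past exposed symbols, so that all of them compute the same $\bs\Delta$.

Transmitter $k$ subtracts the contributions of $\Xi_k$ and $\bs\Delta$ from its feedback. For each $j$ in the image of $\pi_k$, it obtains
\[
\sum_{i\neq k:\ v_i>0}h_{ji}\,\rho^{\beta_{kj}-m_j+\alpha_{ji}-v_i}\,(\rho^{v_i}\Xi_i)+O(\lambda^{\varepsilon/4}).
\]
The exponents of the coefficients are nonpositive by \eqref{eq:v}, and they vanish for $j=\pi_k(i)$. A vanishing exponent implies $\alpha_{ji}>0$. The coefficient matrix therefore has an invertible limit, by the same determinant argument. So transmitter $k$ learns each $\rho^{v_i}\Xi_i$ within $O(\lambda^{\varepsilon/4})$, and hence $\lambda^{w_i}\Xi_i$ within $O(\lambda^{\varepsilon/2})$. By \eqref{eq:succ}, it recovers $\hat x_i(1),\dots,\hat x_i(w_i)$. This continues the induction.

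Receiver $j$ observes $\sum_ih_{ji}\rho^{\alpha_{ji}}\Xi_i+\Upsilon_j+Z_j$. Links with $\alpha_{ji}=0$, and levels that arrive below height $1$, contribute $o(1)$. On the other links, $h_{ji}\rho^{\alpha_{ji}}=g_{ji}\lambda^{n_{ji}}$, and multiplication by $g_{ji}$ moves position $(t,\mu)$ to $(t,\mu+\mathbf 1_{ji})$. The output thus has the form \eqref{eq:succ}, where each entry of $u_y$ is a sum of at most $K+1$ integers from $0,\dots,p-1$. Modulo $p$, the array $u_y$ is height $y$ of \eqref{eq:yhat}. Receiver $j$ therefore recovers $\hat y_j$, and with it its message.

\medskip\noindent\textbf{Probability of Error Analysis.}
For fixed $T$, the condition on the noises fails with a probability $P_e$ that tends to zero as $\rho\to\infty$. At fixed $\rho$, regard the whole block as one use of a memoryless channel from the messages to their estimates. Apply independent uniform random outer codes, with each receiver treating the other users as noise. User $j$ achieves any rate per block below
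\[
I(W_j;\widehat W_j)\geqslant(1-P_e)\,s_jTJD^{K^2}\log p-1.
\]
By \eqref{eq:Omega}, rates are thus achievable simultaneously with
\[
\liminf_{\rho\to\infty}\frac{R_j}{\log\rho}\geqslant(1-3\varepsilon)(1-\varepsilon)\,\frac{T}{T+T_0}\,\frac{s_j}{L}.
\]
Since $T$ and $L$ can be arbitrarily large and $\varepsilon$ arbitrarily small, $\bs d$ is attainable. This proves Theorem~\ref{th:main}(b).

\section{Proof of Converse}\label{app:conv}

Let $\bs d$ be a limit point. For each $\rho$ in the corresponding sequence, choose a code whose rates are within one bit of $\bs R(\rho)$ and for which Fano's inequality gives $NR_j\leqslant I(W_j;Y_j)+N$. Put $\Lambda=N\log\rho$. The constants in $O(N)$ depend on neither $\rho$ nor the code.

One counting fact is used repeatedly. Suppose that, given the conditioning and the earlier components, each component of a length-$N$ sequence has $O(\rho^s)$ possible values, with $s\geqslant0$. Then its conditional entropy is at most $s\Lambda+O(N)$. In particular, a known translation or a fixed nonzero scaling before quantization changes an entropy by $O(N)$.

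\medskip\noindent\textbf{Notation.}
Define
\[
Q_i=\fl{\rho^{v_i}X_i},\qquad\bar Y_j=\fl{Y_j-Z_j},\qquad I_j=\sum_{i\neq j}h_{ji}\rho^{\alpha_{ji}}X_i.
\]
The power constraints give $H(Q_i)\leqslant v_i\Lambda+O(N)$ and $H(\bar Y_j)\leqslant m_j\Lambda+O(N)$. Let $E_n$ be the vector formed by all $Y_{j,n}-\bar Y_{j,n}$ and all
\[
\fY_{kj,n}-\rho^{\beta_{kj}-m_j}\Big(h_{jk}\rho^{\alpha_{jk}}X_{k,n}+\sum_{i\neq k}h_{ji}\rho^{\alpha_{ji}-v_i}Q_{i,n}\Big),\qquad(k,j)\in\mathcal F.
\]
The genie is $U=(E,Q)$, where $Q=(Q_1,\dots,Q_K)$. By induction on $n$, the input $X_{k,n}$ is a function of $W_k$ and of the values of $(E,Q)$ before time $n$. Two consequences are used below. Given $U$, each $X_k$ is a function of $W_k$. Given $(W_{-i},E)$, every $X_{k,n}$ with $k\neq i$ is a function of $Q_{i,1},\dots,Q_{i,n-1}$.

\begin{lemma}\label{lem:dep}
$I(W;E)=O(N)$, and $I(W_i;W_{-i}|U)=O(N)$ for every $i$.
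\end{lemma}

\begin{proof}
By \eqref{eq:v}, $E_n$ is a uniformly bounded function of the current inputs plus the fresh noise vector with components $Z_{j,n}$ and $\rho^{\beta_{kj}-m_j}Z_{j,n}+\fZ_{kj,n}$. This noise vector has bounded variances, and its covariance matrix has determinant one. The current inputs are determined by $W$ and the past of $E$. Hence $h(E_n)-h(E_n|W,E_1,\dots,E_{n-1})$ is bounded above by a constant. Summing over $n$ proves the first claim.

Since the messages are independent, $I(W_i;W_{-i}|E)\leqslant I(W;E)$. Now add the symbols $Q_{k,n}$ to the conditioning one by one, in order of time. Given the previous conditioning, each is a function of $W_i$ alone or of $W_{-i}$ alone. It therefore cannot increase the mutual information.
\end{proof}

\noindent\textbf{Construction of the Profiles.}
For real $x$ and $y\geqslant0$, let
\[
c_i^\rho=\frac{H(Q_i|W_{-i},E)}{\Lambda},\qquad
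F_i^\rho(x)=\frac{H(\fl{\rho^{v_i+x}X_i}\,|\,U)}{\Lambda},\qquad
\Psi_j^\rho(y)=\frac{H(\fl{\rho^{-y}I_j}\,|\,U)}{\Lambda}.
\]
By counting, the following hold up to a uniform error $O(1/\log\rho)$. The function $F_i^\rho$ is nondecreasing, $1$-Lipschitz and zero for $x\leqslant0$. The function $\Psi_j^\rho$ is nonincreasing, $1$-Lipschitz and zero for $y\geqslant m_j$.

A diagonal argument over the rationals gives a subsequence along which these functions converge pointwise to functions $F_i$ and $\Psi_j$ that have the same properties exactly, and along which $c_i^\rho\to c_i\in[0,v_i]$. The almost-everywhere derivative $f_i=F_i'$ is a profile.

Fix $i\neq j$ with $\alpha_{ji}>0$, so that $h_{ji}\neq0$. Given $(U,W_{-i})$, the interference $I_j$ is a known translate of $h_{ji}\rho^{\alpha_{ji}}X_i$. Counting and Lemma~\ref{lem:dep} give
\[
H(\fl{\rho^{-y}I_j}\,|\,U,W_{-i})=\Lambda F_i^\rho(a_{ji}-y)+O(N).
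\]
For $0\leqslant y<y'$, it follows that
\begin{align*}
\Lambda\big(\Psi_j^\rho(y)-\Psi_j^\rho(y')\big)
&\geqslant H\big(\fl{\rho^{-y}I_j}\,\big|\,\fl{\rho^{-y'}I_j},U\big)-O(N)\\
&\geqslant H\big(\fl{\rho^{-y}I_j}\,\big|\,\fl{\rho^{-y'}I_j},U,W_{-i}\big)-O(N)\\
&\geqslant\Lambda\big(F_i^\rho(a_{ji}-y)-F_i^\rho(a_{ji}-y')\big)-O(N).
\end{align*}
In the limit, $-\Psi_j'(y)\geqslant f_i(a_{ji}-y)$ for almost every $y\geqslant0$. This also holds if $\alpha_{ji}=0$, as the right side is then zero. Maximizing over $i$ and integrating yields
\begin{equation}\label{eq:key}
\Psi_j(0)-\Psi_j(\tau)\geqslant\int_0^\tau\nu_j(y)\,dy\qquad(\tau\geqslant0).
\end{equation}
Finally, let $V_{j,y}=\fl{\rho^{-y}(Y_j-Z_j)}$, so that $V_{j,0}=\bar Y_j$. Given $U$, the input $X_j$ is a function of $W_j$, and $I_j$ is a function of $W_{-j}$. Counting and Lemma~\ref{lem:dep} therefore give
\begin{equation}\label{eq:V}
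H(V_{j,y}|W_j,U)=\Lambda\Psi_j^\rho(y)+O(N).
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{eq:D1}.}
Since $Y_j$ is a function of $(\bar Y_j,E)$,
\[
NR_j\leqslant I(W_j;U)+H(\bar Y_j|U)-H(\bar Y_j|W_j,U)+N.
\]
Given $(W_{-j},E)$, the sequence $Q_j$ determines $Q$. Thus
\[
I(W_j;U)\leqslant I(W_j;E,Q|W_{-j})\leqslant I(W;E)+H(Q_j|W_{-j},E)=\Lambda c_j^\rho+O(N).
\]
Given $\fl{\rho^{\alpha_{jj}-\tau}X_j}$ and $\fl{\rho^{-\tau}I_j}$, each component of $\bar Y_j$ has $O(\rho^\tau)$ possible values. Thus
\[
H(\bar Y_j|U)\leqslant\Lambda\big(F_j^\rho(a_{jj}-\tau)+\Psi_j^\rho(\tau)+\tau\big)+O(N).
\]
Use \eqref{eq:V} at $y=0$, divide by $\Lambda$, pass to the limit and apply \eqref{eq:key}. This gives \eqref{eq:D1}.

\medskip\noindent\textbf{Proof of \eqref{eq:D2} and \eqref{eq:D3}.}
This time, give only $E$ to the receiver:
\[
NR_j\leqslant I(W_j;E)+I(W_j;\bar Y_j|E)+N\leqslant m_j\Lambda-H(\bar Y_j|W_j,E)+O(N).
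\]
For $y\geqslant0$, counting gives $H(V_{j,y}|\bar Y_j)=O(N)$. Hence, by \eqref{eq:V},
\begin{align*}
H(\bar Y_j|W_j,E)&\geqslant H(V_{j,y}|W_j,E)+H(\bar Y_j|V_{j,y},W_j,U)-O(N)\\
&\geqslant H(V_{j,y}|W_j,E)+\Lambda\big(\Psi_j^\rho(0)-\Psi_j^\rho(y)\big)-O(N).
\end{align*}
Taking $y=m_j$, dropping the first entropy and applying \eqref{eq:key} proves \eqref{eq:D2}.

Now fix $i\neq j$. If $\alpha_{ji}=0$, then \eqref{eq:D3} follows from $d_j\leqslant m_j$ and $c_i\leqslant v_i$. Otherwise, take $y=a_{ji}^+$. Given $(W_{-i},E)$ and the past of $Q_i$, all current inputs other than $X_{i,n}$ are known. The $n$-th component of $V_{j,y}$ then confines $\rho^{v_i}X_{i,n}$ to an interval of length $\rho^{y-a_{ji}}/|h_{ji}|$. Since $y-a_{ji}=a_{ji}^-$,
\[
H(Q_i|V_{j,y},W_{-i},E)\leqslant a_{ji}^-\Lambda+O(N).
\]
Consequently,
\[
H(V_{j,y}|W_j,E)\geqslant I(V_{j,y};Q_i|W_{-i},E)\geqslant\Lambda(c_i^\rho-a_{ji}^-)-O(N).
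\]
Inserting this above and applying \eqref{eq:key} proves \eqref{eq:D3}. Hence $\bs d\in\D$, which is Theorem~\ref{th:main}(a).

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:chain}.}
Let $S_j=h_{j+1,j}\rho^\alpha X_j+Z_{j+1}$ for $1\leqslant j\leqslant K$, where $h_{K+1,K}=1$ and $Z_{K+1}$ is an additional independent standard Gaussian sequence. Let $S_0=Z_1$. Let $G_j$ consist of the messages $W_k$ with $k>j$, the noises $Z_k$ with $k>j+1$, and all feedback noises. Fano's inequality gives
\[
NR_j\leqslant I(W_j;Y_j,S_j|G_j)+N\leqslant h(S_j|G_j)+h(Y_j|S_j)-h(Y_j,S_j|W_j,G_j)+N.
\]
Since $\alpha\leqslant\frac12$, the signal $Y_j-(h_{jj}/h_{j+1,j})\rho^{1-\alpha}S_j$ has power $O(\rho^{2(1-\alpha)})$. Therefore $h(Y_j|S_j)\leqslant(1-\alpha)\Lambda+O(N)$.

The feedback is local. So, given $(W_j,G_j)$, the past of $(Y_j,S_j)$ determines the past of $Z_{j+1}$ and the current inputs of users $j,\dots,K$. Subtracting the contributions of these inputs turns $(Y_j,S_j)$ into $(S_{j-1},Z_{j+1})$. This is a causal, invertible translation, and it preserves differential entropy. Thus
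\[
h(Y_j,S_j|W_j,G_j)=h(Z_{j+1})+h(S_{j-1}|G_{j-1}).
\]
Summing over $j$, the terms $h(S_j|G_j)$ telescope. Since $h(S_K|G_K)\leqslant\alpha\Lambda+O(N)$ and $h(S_0|G_0)=h(Z_1)$, it follows that
\[
N\sum_jR_j\leqslant\big(K(1-\alpha)+\alpha\big)\Lambda+O(N).
\]
Dividing by $\Lambda$ proves the proposition.

\end{document}
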